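# Carries in signed digit expansions: a computer-free proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heuberger, Kropf and Prodinger determined the means, variances, covariance and Gaussian limit of the numbers of positive and negative carries in two signed digit systems. For the symmetric signed digit expansion, their proof requires the machine evaluation of a symbolic 14 × 14 determinant. We prove both of their main theorems by hand, with all constants and error terms. The key observation is that two random $q$-adic integers and their sum are pairwise independent. This reduces the calculation to three scalar recurrences and a count of lattice points in a triangle.

## 1. Results and background

Words $n_0n_1\dots n_{\ell-1}$ are written with the least significant digit first, and leading zeros are allowed. The value of a word is $\sum n_iq^i$. We consider two digit systems in base $q\ge2$.

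* **The $(q,d)$-system.** The digits are $d,\dots,q+d-1$, where $-q<d\le0$. All words are admissible.
* **The symmetric signed digit expansion (SSDE)** of [2]. Here $q=2h$ and the digits are $-h,\dots,h$. A word is admissible if any digit following $h$ lies in $[0,h-1]$ and any digit following $-h$ lies in $[-h+1,0]$.

Let $x,y$ be independent, uniformly random admissible words of length $\ell$, padded with zeros, and let $z$ be the admissible expansion of their sum. The carries are defined by
$$c_0=0,\qquad qc_{j+1}=c_j+x_j+y_j-z_j. \tag{1}$$
Let $M_\ell$ and $N_\ell$ count the carries $+1$ and $-1$ among $c_1,\dots,c_\ell$. Both theorems assert that
$$\mathbb E(M_\ell,N_\ell)=(p_+,p_-)\,\ell+O(1),\qquad
\operatorname{Cov}\binom{M_\ell}{N_\ell}=\begin{pmatrix}v_+&\kappa\\ \kappa&v_-\end{pmatrix}\ell+O(1). \tag{2}$$

**Theorem A** ([1, Theorem 1]). *In the $(q,d)$-system put*
$$a=\frac{q+d-1}{q-1},\quad b=1-a,\quad Q=q^2+4q+1,\quad F(t)=(q+1)^2+2(q^2+q+1)t-Qt^2.$$
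*Then (2) holds with $p_+=a^2/2$, $p_-=b^2/2$ and*
$$v_+=\frac{a^2F(b)}{4(q^2-1)},\qquad v_-=\frac{b^2F(a)}{4(q^2-1)},\qquad \kappa=-\frac{ab\,(q+abQ)}{4(q^2-1)}.$$
*If $d\ne0,1-q$, then $(M_\ell,N_\ell)$ is asymptotically jointly normal and the limit is nondegenerate. If $d=0$, then $N_\ell=0$ and $M_\ell$ is asymptotically normal. If $d=1-q$, the roles are exchanged.*

**Theorem B** ([1, Theorem 2]). *For the SSDE in every even base $q\ge2$, (2) holds with*
$$p_\pm=\frac{q^2+2q+4}{8(q+1)^2},\qquad
v_\pm=\frac{7q^6+48q^5+159q^4+128q^3-48q^2-12q-8}{64(q+1)^5(q-1)},$$
$$\kappa=-\frac{q^6+24q^5+33q^4+80q^3+120q^2-12q-8}{64(q+1)^5(q-1)}.$$
*Moreover, $(M_\ell,N_\ell)$ is asymptotically jointly normal and the limit is nondegenerate.*

Expanded in $q$ and $d$, the constants of Theorem A are those of [1], with one correction: the arXiv version of [1] prints $\kappa$ with the opposite sign. The remark in Section 3 confirms our sign independently.

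**Previous work.** For ordinary digits, Knuth [8] found the mean and variance and Holte [3] analysed the Markov chain of carries. The central limit theorem is noted in [4]. Diaconis and Fulman [5] and Nakano and Sadahiro [6, 7] diagonalised the carry chain for balanced digits and for $(q,d)$-digits, respectively. The use of polynomial eigenfunctions to obtain correlations, and the interpretation of stationary probabilities as volumes, come from those papers.

These works require independent digits and do not cover the SSDE. The only earlier proof of Theorem B that I know is the one in [1]. It equips the digits with Shannon–Parry weights, builds a 45-state product automaton and reduces it to 14 states. It then uses SageMath to compute and differentiate a determinant in three variables with parameter $q$, and applies a limit theorem for transducers.

**What is new.** The contribution is the proof, chiefly that of Theorem B. Conditional pairwise independence replaces the automaton, its reduction and the determinant, and it treats all even bases at once. The only outside results used are geometric convergence and the central limit theorem for finite Markov chains. The separate analysis of von Neumann's algorithm in [1] is not considered here.

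## 2. Reduction to random q-adic integers

### Expansions

Every $q$-adic integer $n\in\varprojlim\mathbb Z/q^j\mathbb Z$ has a unique infinite admissible expansion. Indeed, $n\bmod q$ determines the first digit, except in the SSDE when $n=h+qm$. In that case let $r\in[-h,h-1]$ be the residue of $m$ modulo $q$. The only admissible choice is
$$(n_0,n_1)=(h,r)\ \text{ if } r\ge0,\qquad (n_0,n_1)=(-h,r+1)\ \text{ if } r<0. \tag{3}$$
In either case the next digit is unrestricted, and we repeat the procedure.

The next lemma describes the values of SSDE words. It is closely related to the digit formula in [2]. Put
$$\alpha=\frac h{q+1},\qquad \beta=1-\alpha=\frac{h+1}{q+1}.$$
For a digit $i$, let $\eta(i)=\beta$ if $0\le i<h$ and $\eta(i)=\alpha$ otherwise. Let $J(i)$ be the interval $(-\eta(-i),\eta(i))$.

**Lemma 1.** *The SSDE words of length $j$ that can be followed by $i$ represent the integers in $q^jJ(i)$, each exactly once.*

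*Proof.* The intervals $k+J(k)$, for $-h\le k\le h$, are placed end to end, because $\eta(k)+\eta(-k-1)=1$ for $-h\le k<h$. Those with $|k|<h$ fill $(-q\alpha,q\alpha)$, and those with $k=\pm h$ are $\pm(q\alpha,q\beta)$. The digit $\pm h$ can precede $i$ exactly when $\eta(\pm i)=\beta$. Thus, up to endpoints, $qJ(i)$ is the disjoint union of the $k+J(k)$ over the digits $k$ that can precede $i$. Since $q^j\alpha$ and $q^j\beta$ are never integers, the claim follows by induction from $j=0$. ∎

By (1),
$$q^jc_j=\sum_{i<j}(x_i+y_i-z_i)q^i. \tag{4}$$
For the SSDE this gives $|c_j|<3\beta\le2$. In the $(q,d)$-system, bounding each digit gives $-1-b<c_j<1+a$. So in both systems every carry lies in $\{-1,0,1\}$ and is itself a digit.

### The model

From now on, $x$ and $y$ are independent uniform $q$-adic integers, meaning that their residues modulo each $q^j$ are uniform. Let $z=x+y$, and define the carries by (1).

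An admissible word $\omega$ of length $j$ is *free* unless it is an SSDE word ending in $\pm h$. By uniqueness of expansions,
$$n\text{ begins with the free word }\omega\iff n\equiv\operatorname{value}(\omega)\pmod{q^j}. \tag{5}$$
Hence $x$ begins with a given free word with probability $q^{-j}$. Any other admissible word has $h$ one-digit extensions, all free, and so has probability $q^{-j}/2$. This has two consequences.

First, appending $0$ to any admissible word makes it free. **Conditioning on $x_\ell=y_\ell=0$ therefore gives exactly the model of Section 1.** The carries agree too, since $c_1,\dots,c_\ell$ depend only on the digits of $x,y$ in positions at most $\ell$.

Second, the digits of $x$, and those of $y$, form a Markov chain. So does $\xi_j=(c_j,x_j,y_j)$, because $z_j$ and $c_{j+1}$ are determined by $\xi_j$, $x_{j+1}$ and $y_{j+1}$. The law of $\xi_0$ is that of one step from $o=(0,0,0)$, and $o$ has a loop. Since every carry is a digit, two columns of zeros lead from any state to $o$. Thus the chain is irreducible and aperiodic on its finite set of reachable states.

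For functions of finitely many consecutive states, write
$$\langle Y_j\rangle=\lim_{j\to\infty}\mathbb EY_j,\qquad \langle Y_j;Y'_j\rangle=\lim_{j\to\infty}\operatorname{Cov}(Y_j,Y'_j).$$

**Lemma 2.** *Let $f_j=f(\xi_j)$ for a real function $f$, and put*
$$W_\ell=\sum_{j=1}^{\ell}\bigl(f_j-\langle f_j\rangle\bigr),\qquad \sigma^2=\langle f_j;f_j\rangle+2\sum_{k\ge1}\langle f_j;f_{j+k}\rangle.$$
*Conditionally on $x_\ell=y_\ell=0$, the variable $W_\ell$ has mean $O(1)$ and variance $\sigma^2\ell+O(1)$, and $W_\ell/\sqrt\ell\Rightarrow\mathcal N(0,\sigma^2)$.*

*Proof.* Let $P$ be the transition matrix and $\pi$ the stationary law. We use two classical facts about finite irreducible aperiodic chains. First, $P^k(s,t)=\pi(t)+O(\rho^k)$ for some $0<\rho<1$. Second, without conditioning, $W_\ell/\sqrt\ell\Rightarrow\mathcal N(0,\sigma^2)$ for every initial law [9, Theorem 17.0.1].

Assume $\pi(f)=0$. For $i\le j$ we have $P^{j-i}f=O(\rho^{j-i})$, so $\mathbb Ef_if_j=\pi(fP^{j-i}f)+O(\rho^j)$. Hence $\mathbb EW_\ell^2=\sigma^2\ell+O(1)$. Also $\mathbb EW_\ell=O(1)$.

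Let $A$ be the set of states with both digits zero, and put $g=\mathbf 1_A-\pi(A)$. Then $fP^{\ell-j}g=O(\rho^{\ell-j})$. For $i\le j\le\ell$ this gives
$$\mathbb Ef_jg(\xi_\ell)=O(\rho^{\ell-j}),\qquad \mathbb Ef_if_jg(\xi_\ell)=O\bigl(\rho^{\ell-j}(\rho^i+\rho^{j-i})\bigr).$$
Both bounds sum to $O(1)$. As $\mathbb P(\xi_\ell\in A)=\pi(A)+O(\rho^\ell)$ and $\pi(A)>0$, the conditional moment estimates follow.

Finally, let $m=\lfloor\ell^{1/3}\rfloor$. Then $W_\ell-W_{\ell-m}=o(\sqrt\ell)$. Conditioning multiplies the law of $(\xi_0,\dots,\xi_{\ell-m})$ by $P^m(\xi_{\ell-m},A)/\mathbb P(\xi_\ell\in A)=1+O(\rho^m)$, so the limit law is unchanged. ∎

Apply Lemma 2 to linear combinations of the indicators $I_j^\pm=\mathbf 1\{c_j=\pm1\}$. Polarisation and the Cramér–Wold device give (2) and the joint normal limit. It remains to compute the constants and check nondegeneracy.

### Pairwise independence

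Let $\mathcal F_j$ be generated by $x$ and $y$ modulo $q^j$, and write $\mathbb E_j$ for expectation given $\mathcal F_j$. Any two of $x,y,z$ are independent and uniform, and their residues modulo $q^j$ generate the same $\sigma$-field $\mathcal F_j$. Therefore:

> **(★)** Given $\mathcal F_j$, the numbers $x,y,z$ are pairwise independent, and each is uniform in its residue class modulo $q^j$.

In particular, the conditional variances of functions of $x$, of $y$ and of $z$ add.

## 3. Proof of Theorem A

Here $c_j$ is $\mathcal F_j$-measurable. Given $\mathcal F_j$, each of $x_j,y_j,z_j$ is a uniform digit, with mean $(q-1)(a-b)/2$ and variance $(q^2-1)/12$. Put $u_j=c_j-(a-b)/2$. By (1) and (★), $qu_{j+1}-u_j$ has conditional mean $0$ and conditional variance $(q^2-1)/4$. Thus
$$\mathbb E_ju_{j+1}=q^{-1}u_j,\qquad \mathbb E_j\bigl(u_{j+1}^2-\tfrac14\bigr)=q^{-2}\bigl(u_j^2-\tfrac14\bigr). \tag{6}$$
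Since $I^\pm_j=(c_j^2\pm c_j)/2$,
$$I_j^+=\tfrac12a^2+au_j+\tfrac12\bigl(u_j^2-\tfrac14\bigr),\qquad I_j^-=\tfrac12b^2-bu_j+\tfrac12\bigl(u_j^2-\tfrac14\bigr).$$
Hence $p_+=a^2/2$ and $p_-=b^2/2$. When $c_j=1$ we have $u_j=b+\frac12$, so for $k\ge0$ equation (6) gives
$$\begin{aligned}
\langle I_j^+;I_{j+k}^+\rangle&=\tfrac14a^2\bigl[a(2b+1)q^{-k}+b(b+1)q^{-2k}\bigr],\\
\langle I_j^+;I_{j+k}^-\rangle&=\tfrac14a^2\bigl[-b(2b+1)q^{-k}+b(b+1)q^{-2k}\bigr].
\end{aligned}$$
The other two covariances follow by exchanging $I^+$ with $I^-$ and $a$ with $b$. Summing the geometric series,
$$\begin{aligned}
v_+&=\frac{a^2}4\Bigl[a(2b+1)\frac{q+1}{q-1}+b(b+1)\frac{q^2+1}{q^2-1}\Bigr],\\
\kappa&=\frac{ab}8\Bigl[-(1+4ab)\frac{q+1}{q-1}+(1+2ab)\frac{q^2+1}{q^2-1}\Bigr].
\end{aligned}$$
These are the stated constants, and $v_-$ follows by symmetry.

The function $F$ is concave, and $F(1)=2q^2+2\ge F(0)$. On $[0,1]$ it therefore satisfies
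$$F\ge(q+1)^2>q+Q/4\ge q+abQ.$$
So $v_+v_->\kappa^2$ when $ab\neq0$. If $d=0$, then $v_+>0$, and $N_\ell=0$ because $-1$ is not a digit. The case $d=1-q$ is symmetric. ∎

*Remark on the sign.* Nakano and Sadahiro [7] show that $\langle c_j;c_{j+k}\rangle=q^{-k}/4$. For $(q,d)=(3,-1)$ this gives $v_++v_--2\kappa=1/2$. As $v_\pm=47/256$, it forces $\kappa=-17/256$, in agreement with Theorem A. The formula printed in the arXiv version of [1] gives $+17/256$.

## 4. Proof of Theorem B

Put $w=-z$. Negation negates every SSDE digit, so (1) takes the symmetric form
$$qc_{j+1}=c_j+x_j+y_j+w_j.$$
Negating both summands preserves their law and negates every carry. Hence $\langle c_j\rangle=0$, $p_+=p_-$ and $v_+=v_-$. It suffices to study
$$M_\ell-N_\ell=\sum_{j=1}^{\ell}c_j\qquad\text{and}\qquad M_\ell+N_\ell=\sum_{j=1}^{\ell}c_j^2.$$

### Step 1. Three recurrences

Let $j\ge1$ and $n\in\{x,y,w\}$. By (3), $\mathcal F_j$ determines $n_0,\dots,n_{j-1}$, except for the sign of $n_{j-1}$ when $|n_{j-1}|=h$. We separate out this sign by setting
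$$\delta_j(n)=\begin{cases}\pm\frac12&\text{if }n_{j-1}=\pm h,\\0&\text{otherwise.}\end{cases}$$
Let $K_j$ count the digits $\pm h$ among $x_{j-1},y_{j-1},w_{j-1}$, and put $\bar c_j=c_j-\sum_n\delta_j(n)$. Thus $q\bar c_j$ is $c_{j-1}$ plus the sum of those digits $n_{j-1}$ that are not $\pm h$. The variables $c_{j-1}$, $\bar c_j$ and $K_j$ are $\mathcal F_j$-measurable, and
$$c_j=\bar c_j+\sum_n\delta_j(n),\qquad qc_{j+1}=\bar c_j+\sum_n\bigl(n_j+\delta_j(n)\bigr). \tag{7}$$

Given $\mathcal F_j$, rule (3) leaves two cases for each $n$.

* If $|n_{j-1}|<h$, then $\delta_j(n)=0$ and $n_j$ is uniform modulo $q$, with $h$ and $-h$ equally likely. So $n_j$ has mean $0$ and variance $(q^2+2)/12$, and $|n_j|=h$ with probability $1/q$.
* If $|n_{j-1}|=h$, then $\delta_j(n)=\pm\frac12$ with equal probabilities, and $|n_j|<h$. Moreover $n_j+\delta_j(n)=r+\frac12$, with $r$ uniform on $\{-h,\dots,h-1\}$. This has mean $0$ and variance $(q^2-1)/12$.

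By (★), the variances in each sum in (7) add. The first sum gives
$$\mathbb E_jc_j=\bar c_j,\qquad \mathbb E_jc_j^2=\bar c_j^{\,2}+K_j/4. \tag{8}$$
The second gives $q\,\mathbb E_jc_{j+1}=\bar c_j$ and $q^2\,\mathbb E_jc_{j+1}^2=\bar c_j^{\,2}+(q^2+2-K_j)/4$. Together with the probabilities of $|n_j|=h$, we obtain
$$\begin{aligned}
q\,\mathbb E_jc_{j+1}&=\mathbb E_jc_j,\\
q\,\mathbb E_jK_{j+1}&=3-K_j,\\
q^2\,\mathbb E_jc_{j+1}^2&=\mathbb E_jc_j^2+(q^2+2)/4-K_j/2.
\end{aligned} \tag{9}$$

Note that $K_{j+1}$ is a function of $\xi_j$, since $w_j\equiv-c_j-x_j-y_j\pmod q$. We may therefore take expectations in (9) and let $j\to\infty$. This yields
$$\langle K_j\rangle=\frac3{q+1},\qquad \mu:=\langle c_j^2\rangle=\frac{q^2+2q+4}{4(q+1)^2}.$$
So $p_\pm=\mu/2$, as claimed. The recurrences also reduce all covariances to those at distance one, which we compute next.

### Step 2. Two consecutive carries

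Let $i_1,i_2,i_3\in[-h,h-1]$ be the residues of $x_j,y_j,w_j$ modulo $q$. If $c_j=1$, then
$$i_1+i_2+i_3\equiv-1\pmod q. \tag{10}$$
Fix a triple satisfying (10), and let $s$ be the number of its nonnegative entries. We claim that
$$\lim_{j\to\infty}\mathbb P\bigl(c_j=1,\ (x_j,y_j,w_j)\equiv(i_1,i_2,i_3)\bigr)=\frac{(h+s-1)^2}{2q^2(q+1)^2}. \tag{11}$$

By (4) and Lemma 1, the possible triples of prefixes of length $j$ correspond to the integer triples with
$$X_t\in q^jJ(i_t)\quad(t=1,2,3),\qquad X_1+X_2+X_3=q^j.$$
Prescribing a prefix and the next residue amounts to prescribing the class $X_t+i_tq^j$ modulo $q^{j+1}$. To see this, apply (5) to the prefix if $i_t=-h$, and to the prefix followed by $i_t$ otherwise. The three classes sum to zero by (10), so each triple has probability $q^{-2j-2}$.

The lower bounds on the $X_t$ follow from the upper bounds, which give $X_t>(1-2\beta)q^j\ge-\alpha q^j$. So we are counting triples of nonnegative integers $\lfloor\eta(i_t)q^j\rfloor-X_t$ with a prescribed sum $Lq^j+O(1)$, where
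$$L=\sum_t\eta(i_t)-1=\frac{h+s-1}{q+1}\ge0.$$
There are $\frac12L^2q^{2j}+O(q^j)$ of them, which proves (11).

When $c_j=1$, the triple determines $(\bar c,K):=(\bar c_{j+1},K_{j+1})$. Namely, $K$ counts the entries equal to $-h$, and $q\bar c$ is $1$ plus the sum of the other entries. For each $s$, condition (10) allows only one value of $i_1+i_2+i_3$.

* **$s=3$.** The sum is $q-1$, so the nonnegative numbers $h-1-i_t$ add up to $h-2$. There are $\binom h2$ triples, all with $(\bar c,K)=(1,0)$.
* **$s=2$.** The sum is $-1$. The $3h$ triples containing $-h$ have $(\bar c,K)=(\frac12,1)$. The others have $(0,0)$.
* **$s=1$.** The sum is $-1$, so no entry is $-h$, and $(\bar c,K)=(0,0)$.
* **$s=0$.** The sum is $-q-1$, so the nonnegative numbers $i_t+h$ add up to $h-1$, and $\bar c=-1+K/2$. For $h\ge2$ there are $\binom{h-2}2$, $3(h-2)$ and $3$ triples with $K=0$, $1$ and $2$. For $h=1$ this case has weight zero in (11).

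Summing over the triples gives the following table. The case $s=1$ contributes nothing.

| $s$ | weight $(h+s-1)^2$ | $\sum\bar c$ | $\sum K$ | $\sum(\bar c^{\,2}+K/4)$ |
|---|---|---|---|---|
| 3 | $(h+2)^2$ | $h(h-1)/2$ | $0$ | $h(h-1)/2$ |
| 2 | $(h+1)^2$ | $3h/2$ | $3h$ | $3h/2$ |
| 0 | $(h-1)^2$ | $-h(h-2)/2$ | $3h$ | $(h^2-2h+3)/2$ |

The weighted totals of the last three columns are
$$\tfrac12(10h^3+h^2+h),\qquad 6h(h^2+1),\qquad \tfrac12(2h^4+2h^3+14h^2-9h+3).$$
Since $c_j$ is $\mathcal F_{j+1}$-measurable, (8) lets us replace $c_{j+1}$ by $\bar c$ and $c_{j+1}^2$ by $\bar c^{\,2}+K/4$ in the expectations below. By symmetry, $c_j=-1$ contributes as much as $c_j=1$. So by (11) we divide the totals by $q^2(q+1)^2$:
$$\begin{gathered}
\langle c_jc_{j+1}\rangle=\frac{5q^2+q+2}{8q(q+1)^2},\qquad
\langle c_j^2K_{j+1}\rangle=\frac{3(q^2+4)}{4q(q+1)^2},\\
\langle c_j^2c_{j+1}^2\rangle=\frac{q^4+2q^3+28q^2-36q+24}{16q^2(q+1)^2}.
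\end{gathered} \tag{12}$$

### Step 3. Summation

For $k\ge1$ put
$$R_k=\langle c_j;c_{j+k}\rangle,\qquad T_k=\langle c_j^2;K_{j+k}\rangle,\qquad S_k=\langle c_j^2;c_{j+k}^2\rangle.$$
Subtracting the products of the means in (12) gives $R_1=\langle c_jc_{j+1}\rangle$ and
$$T_1=\frac{3(4-q^2)}{4q(q+1)^3},\qquad S_1=\frac{3(7q^4+2q^3-12q^2+4q+8)}{16q^2(q+1)^4}.$$
Because $c_j$ is $\mathcal F_{j+k}$-measurable, (9) gives
$$qR_{k+1}=R_k,\qquad qT_{k+1}=-T_k,\qquad q^2S_{k+1}=S_k-T_k/2.$$
The sums $R,T,S$ of these sequences over $k\ge1$ are therefore
$$R=\frac{qR_1}{q-1},\qquad T=\frac{qT_1}{q+1},\qquad S=\frac{q^2S_1-T/2}{q^2-1}=\frac{3q(7q^3+2q^2-10q+4)}{16(q+1)^5(q-1)}.$$
By Lemma 2, $\operatorname{Var}(M_\ell\pm N_\ell)=V_\pm\ell+O(1)$, where
$$V_-=\mu+2R=\frac{q^2+5q-2}{4(q^2-1)},\qquad
V_+=\mu(1-\mu)+2S=\frac{3q^2(q^4+4q^3+21q^2+8q-28)}{16(q+1)^5(q-1)}.$$

Finally, $v_+=v_-=(V_++V_-)/4$ and $\kappa=(V_+-V_-)/4$. These are the constants of Theorem B, since
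$$(q^2+5q-2)(q+1)^4=q^6+9q^5+24q^4+26q^3+9q^2-3q-2.$$
The matrix in (2) has eigenvalues $V_+/2$ and $V_-/2$. Both are positive for $q\ge2$, so the normal limit is nondegenerate. ∎
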